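\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rg}{R_{\rm g}}
\begin{document}

\title{Scattering and Size of Ideal Polymer Networks\\
with Arbitrary Architecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering function of an arbitrary connected Gaussian structure with
$M$ quenched random crosslinks is determined for large $M$. We prove that it
is the square of the Laplace transform of a distribution of squared
localization lengths. This distribution is obtained by pinning the
uncrosslinked structure self-consistently. For hard crosslinks the error is
bounded by a negative power of $M$, {\it uniformly} in the architecture, the
spring constants, the number of monomers $N$ and the wavevector. A second
theorem, also for any architecture, gives two-sided bounds for soft
crosslinks. For a linear chain with $1\ll M\ll N$ the two results cover all
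crosslink strengths. They yield a one-parameter family of master curves and a
single formula for the radius of gyration which contains both crossovers. The
amplitude in the intermediate regime, estimated as $0.34$ by Solf and Vilgis,
is $1/\sqrt8$.
\end{abstract}

\maketitle

\section{Introduction}

Permanent crosslinks turn a macromolecule into a small piece of rubber. Their
positions are random and frozen. Even for phantom chains, size and structure
must therefore be computed for a fixed realization and averaged only
afterwards \cite{deam}.

Solf and Vilgis \cite{sv} did this numerically for a Gaussian chain of $N$
monomers, with bond length $a$ and $M$ random crosslinks of inverse strength
$z$. They observed a master curve for the scattering function and three
regimes for the radius of gyration,
\begin{equation}\label{old}
\Rg^2/a^2\simeq 0.26\,N/M,\qquad 0.34\,(zN/M)^{1/2},\qquad N/6,
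\end{equation}
whose exponents they explained by Flory estimates. Kantor and Kardar
\cite{kk} had found the $N/M$ law for the end-to-end distance, using the
analogy with resistor networks. The problem later reappeared for small-world
lattices, where it was treated by replicas \cite{monasson} and by
self-consistent perturbation theory \cite{khk}. In chromatin modeling it was
treated by averaging the connectivity matrix \cite{sh}.

Self-consistent distributions of localization lengths are familiar from the
replica and cavity theories of vulcanization \cite{gcz,mao}, which are not
rigorous. The closest rigorous work relies on a tree-like local geometry.
Grimmett and Kesten \cite{gk} expressed the resistance of a sparse random
graph as a sum of two independent tree resistances. Hermon, Sly and Sousi
\cite{hss} used a tree of copies of a bounded-degree graph to study mixing
after a random matching is added.

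Here we prove that the cavity description is asymptotically exact for {\it
every} connected Gaussian structure, with one error bound for all of them.
Chains, rings, branched molecules, membranes and fractals are included, at any
crosslink density. No bound on functionalities or spring constants is assumed,
and the structure need not have a local limit. To our knowledge no such result
was available before. We then specialize to the chain and replace (\ref{old})
by an asymptotically exact formula valid for all $z$.

\section{The ideal network}

The {\it bare structure} is a finite connected graph with spring constants
$c_{ij}$ and Laplacian $L$. Monomer $i$ has weight $\mu_i\ge0$, with
$\sum_i\mu_i=1$. In $d$ dimensions the Hamiltonian is
\begin{equation}
\beta{\cal H}=\frac{d}{2a^2}\Big[\sum_{i<j}c_{ij}({\bf R}_i-{\bf R}_j)^2
+\frac1z\sum_{e=1}^M({\bf R}_{i_e}-{\bf R}_{j_e})^2\Big].
\end{equation}
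The $2M$ labels $i_e,j_e$ are drawn independently from $\mu$, and $z=0$ means
hard constraints. A ``random monomer'' is always an independent draw from
$\mu$. Disorder averages are written $\E$, and $C$ denotes absolute constants.

Regard the $c_{ij}$ as conductances and each crosslink as a resistance $z$.
Then $\langle({\bf R}_i-{\bf R}_j)^2\rangle=a^2\rho_{ij}$, where $\rho_{ij}$
is the effective resistance \cite{kk}. With $q=a^2k^2/2d$, the scattering
function and the radius of gyration of one realization are
\begin{equation}
S(q)=\sum_{i,j}\mu_i\mu_je^{-q\rho_{ij}},\qquad
\frac{\Rg^2}{a^2}=\frac12\sum_{i,j}\mu_i\mu_j\rho_{ij}.
\end{equation}
We use the following standard facts \cite{lp}. The resistance $\rho_{ij}$ is
the least energy of a unit flow from $i$ to $j$ (Thomson's principle). Its
inverse is the least energy of a potential with unit drop (Dirichlet's
principle). It is a metric, and it does not increase when resistors are added
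or lowered.

A {\it pin} of resistance $t$ is a resistor from a monomer to a common ground,
that is, a spring to a fixed point. It is {\it hard} if $t=0$. The Green
matrix $G$ of a pinned network satisfies $0\le G_{ij}\le G_{jj}$ and
$\rho_{ij}=G_{ii}+G_{jj}-2G_{ij}$. The diagonal element $G_{ii}$ is the
resistance from $i$ to the ground, and $a^2G_{ii}$ is the squared localization
length.

Put $\psi(y)=1-e^{-y}$. Three elementary inequalities will be needed:
\begin{align}
0\le\psi(y')-\psi(y)&\le(1-y/y')\,\psi(y')&&(0\le y\le y'),\label{e1}\\
0\le\partial_y e^{-s/y}&\le1/s&&(s,y>0),\label{e2}\\
0\le e^{-Tp}-(1-p)^T&\le1/T&&(0\le p\le1,\ T\ge1).\label{e3}
\end{align}

\section{Self-consistent pinning}

Take the bare structure and a probability law for $t\in[0,\infty]$. Attach a
Poisson number of pins, with mean $2M$, to random monomers, and give them
independent resistances with this law. For a random monomer $o$ set
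\begin{equation}\label{map}
t'=z+G_{oo}.
\end{equation}
This map on laws preserves stochastic order. Its iterates, started from $t=0$,
therefore increase to the law of a variable $t_*=z+r_*$. Define
$\Omega(q)=\E e^{-qr_*}$.

\medskip\noindent{\bf Theorem 1.} {\it There is an absolute constant $C$ such
that for every bare structure, every $\mu$, and all $M\ge1$, $z\ge0$, $q>0$,}
\begin{equation}\label{main}
\E\,\big|S(q)-\Omega(q)^2\big|\le C\,e^{2qz}M^{-1/500}.
\end{equation}

In particular $S$ is self-averaging. We have not tried to optimize the
exponent, and the bound is meant asymptotically. Some dependence on $qz$ is
unavoidable: as $z\to\infty$, $S$ tends to its bare value while $\Omega\to0$.
That regime is the subject of Sec.~\ref{soft}.

The proof has three steps. We show that the fixed point of (\ref{map}) is
stable, uniformly in the structure. We then add a few hard pins and exchange
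the crosslinks one by one for further pins. Finally we show that a small
fraction of the crosslinks can replace the hard pins. We may assume that $M$
exceeds an absolute constant, and we write
\[
Z(q)=e^{-2qz}S(q),\qquad \omega(q)=\E e^{-qt_*}=e^{-qz}\Omega(q).
\]

\subsection{Stability of the fixed point}

The {\it profile} of a random resistance $t$ is $u(s)=\E\psi(s/t)$, $s>0$. All
functions of $s$ are set to zero at $s=0$. The constant $1$ is the profile of
a hard pin. In a pinned network we write $t_i=z+G_{ii}$. The profile of the
network is that of $t_o$ for a random monomer $o$.

Join a probe vertex $o'$ to $o$ by a resistance $z$, so that $t_o$ is the
resistance from $o'$ to the ground. Start at $o'$ the continuous-time walk
whose jump rates are the conductances, ignoring the pins. Stop it when it has
spent time $s$ at $o'$, and let $\ell_i$ be the time spent at $i$. Suppose a
pin of resistance $t$ kills the walk at rate $1/t$. By the escape-probability
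formula for the effective conductance \cite{lp}, killing then occurs at rate
$1/t_o$ per unit time spent at $o'$. Hence
\begin{equation}\label{walk}
e^{-s/t_o}=\E_\ell W,\qquad
W=\exp\Big(-\sum_{{\rm pins}\ (i,t)}\ell_i/t\Big),
\end{equation}
with $0/0=0$. For $w\ge0$ define, using the walk on the bare structure,
\begin{equation}
F[w](s)=\E_o\E_\ell\,\psi\Big(2M\sum_i\mu_iw(\ell_i)\Big).
\end{equation}
If $w$ is $\lambda$ times a profile, then by (\ref{walk}) $F[w]$ is the profile
produced by a Poisson number of such pins with mean $2M\lambda$. So
(\ref{map}) reads $u'=F[u]$. The iterates of $1$ decrease to the profile
$u_*=F[u_*]$ of $t_*$. Since $F$ is monotone,
\begin{equation}\label{sub}
v\le1,\quad v\le F[v]\quad\Longrightarrow\quad v\le u_*.
\end{equation}
For $0\le\lambda\le1$, Jensen's inequality and the binomial series give
\begin{equation}\label{conc}
F[\lambda w]\ge1-(1-F[w])^\lambda
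\ge\lambda F[w]+\tfrac12\lambda(1-\lambda)F[w]^2.
\end{equation}

Let $P_\zeta w(s)$ be the mean of $w$ evaluated at a sum of
Poisson$(s/\zeta)$ independent exponential variables of mean $\zeta$. This
operator preserves order. It maps $\psi(s/t)$ to $\psi(s/(t+\zeta))$, so it
adds $\zeta$ to a resistance. When a unit current flows from $o$ to the
ground, the pin currents are nonnegative and sum to one. By Thomson's
principle, adding $\zeta$ to all pins thus adds at most $\zeta$ to $t_o$. For
nonnegative combinations $w$ of profiles it follows that
\begin{equation}\label{shift}
P_\zeta F[w]\le F[P_\zeta w].
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it Let $u$ be a profile and $\eta>0$.

(a) If $u\ge F[u+\eta]-\eta/2$, then $u\ge u_*-\eta$.

(b) If $u\le F[u+\eta]+\eta$, then $u\le u_*+6\eta^{1/5}$.}

\medskip\noindent{\it Proof.} Put $w=u+\eta$. Part (a) is the concavity
argument used for survival probabilities of branching processes \cite{bjr}.
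Let $\lambda$ be the largest number in $[0,1]$ with $w\ge\lambda u_*$. By
(\ref{conc}), $w\ge F[w]+\eta/2\ge(\lambda+\eta/2)u_*$. Hence $\lambda=1$.

For (b) put $\alpha=\eta^{1/5}$, which we may assume is below $1/2$. Let
$\lambda=1-\alpha$, $f=F[w]$ and $U=F[\lambda w]$. By (\ref{conc}),
\[
(1-\alpha^3)U\ge\lambda\big(f-\alpha^3f+\tfrac14\alpha f^2\big)
\ge\lambda f-\alpha^5 .
\]
Since $w\le f+2\alpha^5$, we have $\lambda w\le(1-\alpha^3)U+3\alpha^5$, and so
$U\le F[(1-\alpha^3)U+3\alpha^5]$. Fix $s$, and set $\zeta=\alpha s$ and
$v=P_\zeta U$. Then (\ref{shift}) gives
\begin{equation}\label{v}
v\le F\big[(1-\alpha^3)v+3\alpha^5\psi(\cdot/\zeta)\big].
\end{equation}
Let $t$ have profile $U$. By concavity of $\psi$, for every $s'$,
\[
v(s')\ge\E\frac{\zeta}{t+\zeta}\;\psi(s'/\zeta)
\ge\alpha\,v(s)\,\psi(s'/\zeta).
\]
If $v(s)\ge3\alpha$, then (\ref{v}) implies $v\le F[v]$, and $v\le u_*$ by
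(\ref{sub}). In either case $v(s)\le u_*(s)+3\alpha$. Finally
$u\le f+\alpha\le U+2\alpha$, and $U(s)\le v(s)+\alpha$ by (\ref{e2}).
\hfill$\square$

\subsection{Exchanging crosslinks for pins}

Two ideas from the theory of inference on sparse graphs are used here. Random
pinning weakens correlations \cite{montanari}, and interactions can be
replaced by fields whose law is adapted at each step \cite{bcm}. We apply the
replacement directly to the profile rather than to a free energy. This keeps
all estimates independent of the resistance scales.

\medskip\noindent{\bf Lemma 2.} {\it Add $T$ hard pins at random monomers to
the network with $M$ crosslinks, where $M^{0.9}\le T\le M$. Then its profile
$u$ and its function $Z$ satisfy}
\begin{equation}\label{lem2}
|u-u_*|\le C(T/M)^{1/5},\qquad
\E\big|Z(q)-(\E e^{-qt_o})^2\big|\le C\sqrt M/T .
\end{equation}

\noindent{\it Proof.} A {\it batch} is a Poisson number of pins, with mean
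$2$, placed at random monomers and with independent resistances of a given
law. Consider the bare structure with the $T$ hard pins and at most $M$
further independent ingredients, each a crosslink or a batch. We derive three
estimates for $z>0$. Their constants do not involve $z$, and the two
conclusions needed, namely (\ref{step}) and the second bound in (\ref{lem2}),
extend to $z=0$ by continuity.

{\it (i) Correlations.} Put $h_{ij}=G_{ij}/t_j$ and $H_i=\sum_j\mu_jh_{ij}$.
The number $h_{ij}$ is the probability that the killed walk from $i$ reaches a
probe attached to $j$. It decreases when pins are added. It is at most the
probability that the unkilled walk visits $j$ strictly before all hard pins.
For a fixed trajectory, the hitting times of the $T$ hard pins and of one or
two further random monomers are exchangeable. Therefore, for every $i$,
\begin{equation}\label{H}
\E H_i\le1/T,\qquad \E H_i^2\le2/T^2 ,
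\end{equation}
where Jensen's inequality over the trajectory is used in the second bound.

{\it (ii) Fluctuations.} A new hard pin at $i$ lowers $t_o$ by
$G_{io}^2/G_{ii}\le h_{io}t_o$. By (\ref{e1}) it changes $\psi(s/t_o)$ and
$e^{-qt_o}$ by at most $h_{io}$. A softer pin or a crosslink does no more than
hard pins at its ends. Consider
\[
U(s)=\sum_o\mu_o\psi(s/t_o)\qquad\text{and}\qquad\sum_o\mu_oe^{-qt_o}.
\]
By (\ref{H}), deleting one ingredient or one hard pin changes either sum by at
most $C/T$ in root mean square. The Efron--Stein inequality \cite{blm} bounds
a variance by the sum of these mean squared changes. Both variances are thus
at most $CM/T^2$. By (\ref{e1}), $Z(q)$ differs from
$(\sum_o\mu_oe^{-qt_o})^2$ by at most $2\sum_i\mu_iH_i$. This proves the
second bound in (\ref{lem2}).

Both $U$ and $\E U$ increase continuously from $0$ to $1$. Comparing them at
the points where $\E U$ is a multiple of $1/n$ gives
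$\E\sup_s|U-\E U|^2\le CnM/T^2+2/n^2$. With $n=\lceil(T^2/M)^{1/3}\rceil$,
\begin{equation}\label{sup}
\big(\E\sup_s|U-\E U|^2\big)^{1/2}\le CM^{1/3}T^{-2/3}.
\end{equation}

{\it (iii) One exchange.} Fix $o$ and $s$, and hold the probe $o'$ at unit
potential. Monomer $i$ then has potential $v_i=h_{io}$. Let
$G'_{ij}=G_{ij}-G_{io}G_{oj}/t_o\ge0$ be the Green matrix with $o'$ grounded.
By the rank-one update formula, a crosslink $(i,j)$ raises $1/t_o$ by
\[
\Delta=(v_i-v_j)^2/D,\qquad D=z+G'_{ii}+G'_{jj}-2G'_{ij}.
\]
A pin at $i$ of resistance $t_j$ raises it instead by
\[
\Delta_i=v_i^2/D_i,\qquad D_i=t_j+G'_{ii}.
\]
Define $\Delta_j$ symmetrically. Since $D_i-D=G_{oj}^2/t_o+2G'_{ij}$,
\begin{equation}\label{D}
0\le1-D/D_i\le h_{oj}+2h_{ij}.
\end{equation}
An increment $y$ of $1/t_o$ raises $\psi(s/t_o)$ by
$\Phi(y)=e^{-s/t_o}\psi(sy)$. This function has slope at most $t_o$.

Suppose $v_i\ge v_j$. Then the crosslink does no more than a hard pin at $i$
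alone. Indeed, let $\hat v$ be the potential with that pin, so that
$\hat v_i=0\le\hat v_j$. Some convex combination of $v$ and $\hat v$ takes
equal values at $i$ and $j$. Its energy is at most that of $\hat v$, and the
crosslink adds nothing to it. Hence $\Phi(\Delta)\le h_{io}$. Put
$\tilde\Delta=(v_i-v_j)^2/D_i$. From (\ref{e1}), (\ref{D}) and the slope
bound,
\begin{align*}
0\le\Phi(\Delta)-\Phi(\tilde\Delta)&\le h_{io}(h_{oj}+2h_{ij}),\\
0\le\Phi(\Delta_i)-\Phi(\tilde\Delta)&\le2t_ov_iv_j/t_j=2h_{io}h_{oj},\\
0\le\Phi(\Delta_j)&\le t_ov_iv_j/t_i=h_{jo}h_{oi}.
\end{align*}
The case $v_j>v_i$ is symmetric. Now let $o,i,j$ be random monomers. By
(\ref{H}), $\E h_{io}h_{ij}\le2/T^2$ and
$\E h_{io}h_{oj}\le(\E h_{io}\,\E H_o^2)^{1/2}\le2T^{-3/2}$. Therefore
\begin{equation}\label{two}
\E\Phi(\Delta)=2\,\E\Phi(\Delta_i)+O(T^{-3/2})
=2\,\E\Big[W\sum_i\mu_iU(\ell_i)\Big]+O(T^{-3/2}).
\end{equation}
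The last step is (\ref{walk}), with the walk on the present network.

Let $p=\mu\{i:\ell_i>0\}$. The average of $Wp$ over $o$ and the walk is the
mean effect of one more hard pin, which is at most $\sum_i\mu_iH_i$. By
(\ref{H}) and (\ref{sup}), replacing $U$ in (\ref{two}) by the profile
$\tilde u=\E U$ costs at most $CM^{1/3}T^{-5/3}$. On the other hand, adding a
batch with profile $\tilde u$ raises the profile by exactly
$\E[W\psi(2\sum_i\mu_i\tilde u(\ell_i))]$. Linearizing $\psi$ costs at most
$2\E[Wp^2]\le2\E[(1-p)^Tp^2]\le2/T^2$. Thus, uniformly in $s$,
\begin{equation}\label{step}
\big|u_{\text{with new crosslink}}-u_{\text{with new batch}}\big|
\le CM^{1/3}T^{-5/3}.
\end{equation}

{\it (iv) All exchanges.} Delete the $M$ crosslinks one at a time. After each
deletion insert an independent batch, whose profile is that of the random
network just obtained. A deletion alone changes the profile by at most $2/T$.
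By (\ref{step}), all profiles met on the way lie within
$\epsilon=CM^{4/3}T^{-5/3}$ of $u$. So does the mean $\bar u$ of the $M$ batch
profiles.

The final network has no crosslinks. By (\ref{walk}) and (\ref{e3}) its
profile is within $1/T$ of $F[\bar u+\eta]$, where $\eta=T/2M$. Hence
$|\bar u-F[\bar u+\eta]|\le3\epsilon$. Since $\epsilon/\eta\le CM^{-1/15}$,
both parts of Lemma 1 apply for large $M$. They give the first bound in
(\ref{lem2}). \hfill$\square$

\subsection{Removal of the hard pins}

We hold back a few crosslinks and add them in rounds, as in the sprinkling
method of percolation theory \cite{aks}. The next lemma shows that they act as
pins.

\medskip\noindent{\bf Lemma 3.} {\it Let a connected network have resistances
$\rho'$, and let $\pi$ be a probability distribution on the monomers with
$z+\frac12\sum_{i,j}\pi_i\pi_j\rho'_{ij}\le\tau$. Add crosslinks $(i_e,j_e)$,
with the $i_e$ fixed and the $j_e$ drawn independently from $\pi$. Then the
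mean resistance between two monomers is at most the resistance obtained by
attaching instead pins of resistance $\tau$ from the $i_e$ to a new ground.}

\medskip\noindent{\it Proof.} Take the unit current between the two monomers
in the pinned network. Its pin currents satisfy $\sum_eI_e=0$. Send $I_e$
through crosslink $e$ instead. Restore current conservation by adding the
electrical flow in the original network with sources
$\sum_eI_e(\delta_{j_e}-\pi)$. This flow is a sum of independent centered
terms. Its cross term with the old flow has mean zero, and its mean energy is
$\frac12\sum_{i,j}\pi_i\pi_j\rho'_{ij}\sum_eI_e^2$. Thomson's principle
finishes the proof. \hfill$\square$

\medskip
We also need to pass from profiles to Laplace transforms. For $0<\alpha\le1$
and $c\in[0,\infty]$,
\[
\psi\Big(\frac{q}{c+\alpha q}\Big)
=\int_0^\infty\sqrt{q/s}\,J_1(2\sqrt{qs})\,e^{-\alpha qs}e^{-cs}\,ds .
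\]
The Bessel kernel is bounded by $q$ in modulus. By (\ref{e2}) the left side is
within $\alpha$ of $\psi(q/c)$. Take $c=1/t$ and $\alpha=\sqrt\epsilon$. If $t$
has profile $u$, we obtain
\begin{equation}\label{hankel}
|u-u_*|\le\epsilon\,[1+(qs)^{-1/2}]\ \text{ for all }s
\quad\Longrightarrow\quad|\E e^{-qt}-\omega(q)|\le C\sqrt\epsilon .
\end{equation}

\noindent{\it Proof of Theorem 1.} Set
\begin{gather*}
T_0=\lceil M^{0.9}\rceil,\quad T_1=\lceil M^{0.93}\rceil,\quad
m=\lceil M^{0.94}\rceil,\quad n=\lceil2\log_2M\rceil,\\
\delta=M^{-0.002},\qquad q_\nu=2^{\nu-n}q,\qquad
\tau_\nu=4/(\delta q_\nu)\qquad(0\le\nu\le n).
\end{gather*}
Reserve $n$ rounds of $m$ crosslinks. The {\it core} is the bare structure
with the other $M'=M-nm$ crosslinks. Let ${\cal N}_0$ be the core with $T_1$
auxiliary pins of resistance $\tau_0$ at random monomers. Let ${\cal N}_\nu$
be ${\cal N}_0$ with the first $\nu$ rounds added, and let $Z_\nu$ be its
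function $Z$.

The auxiliary pins have total conductance at most $q/M$. By Dirichlet's
principle they raise each $1/\rho_{ij}$ by at most this amount. By (\ref{e2}),
$|Z_n(q)-Z(q)|\le1/M$. It therefore suffices to show
$\E|Z_n(q)-\omega(q)^2|\le C\delta$.

Let $F'$ and $u_*'$ belong to $M'$, and put $\eta=nm/M'$. Then $u_*'\le u_*$
and $u_*\le F'[u_*+\eta]$, so Lemma 1(b) gives $u_*-u_*'\le CM^{-0.01}$. By
Lemma 2, the core with $T$ random hard pins has a profile within $CM^{-0.01}$
of $u_*$ whenever $T_0\le T\le M^{0.95}$.

{\it Upper comparison.} Let $Z^+$ belong to the core with hard pins at the
auxiliary positions and at both ends of all reserved crosslinks. These are
$T_1+2nm\le M^{0.95}$ random monomers. We have $Z_\nu\le Z^+$ for every
realization. By (\ref{lem2}) and (\ref{hankel}),
\begin{equation}\label{up}
\E|Z^+(q_\nu)-\omega(q_\nu)^2|\le CM^{-0.005}.
\end{equation}

{\it Lower comparison.} Let $Z_\nu^-$ and $u^-$ belong to the core with $T_1$
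random pins of resistance $\tau_\nu$. Hardening these pins shows that
$u^-\le u_*+CM^{-0.01}$. Put $\zeta=\tau_\nu T_0/T_1$, so that
$T_1\psi(\ell/\tau_\nu)\ge T_0\psi(\ell/\zeta)$ by concavity. By (\ref{walk})
and (\ref{e3}), $u^-+1/T_0$ is at least the profile obtained with $T_0$ pins of
resistance $\zeta$. Hardening those pins lowers $t_o$ by at most $\zeta$.
Hence, by (\ref{e2}),
\[
u^-(s)\ge u_*(s)-CM^{-0.01}-\min(1,\zeta/s).
\]
Since $\zeta q_\nu\le CM^{-0.02}$, (\ref{hankel}) applies at $q_\nu$. Using
$\rho_{ij}\le G_{ii}+G_{jj}$ we get
\begin{equation}\label{low}
\E Z_\nu^-(q_\nu)\ge(\E e^{-q_\nu t_o})^2\ge\omega(q_\nu)^2-CM^{-0.005}.
\end{equation}

{\it Induction over wavevectors.} Let ${\cal G}_\nu$ be the event
$Z_\nu(q_\nu)\ge\delta$, and let ${\cal G}_{-1}$ be the sure event. We claim
\begin{equation}\label{ind}
\E\big[\,|Z_\nu(q_\nu)-\omega(q_\nu)^2|\,;\,{\cal G}_{\nu-1}\big]
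\le CM^{-0.005}\qquad(0\le\nu\le n).
\end{equation}
For $\nu=0$ this follows from (\ref{up}), (\ref{low}) and $Z_0=Z_0^-\le Z^+$.

Let $\nu\ge1$. On ${\cal G}_{\nu-1}$ the network ${\cal N}_{\nu-1}$ has a
monomer $o$ with $\sum_j\mu_je^{-q_{\nu-1}(z+\rho_{oj})}\ge\delta$. Since
$e^{-2/\delta}\le\delta/2$, the set $A=\{j:z+\rho_{oj}\le\tau_\nu\}$ has
$\mu(A)\ge\delta/2$. By Chebyshev's inequality, except with probability
$C/T_1$, at least $T_1$ crosslinks of round $\nu$ have $j_e\in A$. Select the
first $T_1$ of them. If there are too few, or if ${\cal G}_{\nu-1}$ fails,
select the first $T_1$ crosslinks of the round.

The selection does not look at the ends $i_e$. The selected $i_e$ are thus
random monomers independent of the core, and we use them as the pin positions
in $Z_\nu^-$. Then $Z_\nu^-\le Z^+$ always. When the selection succeeds, the
selected $j_e$ are conditionally independent with law $\pi=\mu(\cdot\,|A)$. By
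the triangle inequality, Lemma 3 applies to ${\cal N}_{\nu-1}$ with
$\tau=\tau_\nu$. By monotonicity and the convexity of $e^{-q\rho}$, the mean
of $Z_\nu$ over these $j_e$ is at least $Z_\nu^-$. Hence, at $q_\nu$,
\[
0\le\E[Z^+-Z_\nu\,;{\cal G}_{\nu-1}]\le\E[Z^+-Z_\nu^-]+C/T_1 .
\]
Together with (\ref{up}) and (\ref{low}) this proves (\ref{ind}).

If $\omega(q)^2<2\delta$, the theorem follows from $0\le Z_n\le Z^+$ and
(\ref{up}). Otherwise $\omega(q_\nu)^2\ge2\delta$ for all $\nu$. By
(\ref{ind}), each event ${\cal G}_{\nu-1}\setminus{\cal G}_\nu$ then has
probability at most $CM^{-0.003}$. So ${\cal G}_{n-1}$ fails with probability
at most $CnM^{-0.003}\le C\delta$. Now apply (\ref{ind}) with $\nu=n$.
\hfill$\square$

\subsection{Soft crosslinks}\label{soft}

The disorder average of the Laplacian is $L+(2M/z)K$, where
$K_{ij}=\mu_i\delta_{ij}-\mu_i\mu_j$. Let $\bar\rho_{ij}$, $\bar S$ and
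$\bar R_{\rm g}$ belong to this {\it averaged structure}. Let
$B_m=\max_{i,j}\E\rho_{ij}$ for the network with only $m$ crosslinks.

\medskip\noindent{\bf Theorem 2.} {\it For any bare structure and $\mu$, any
$z>0$ and $0\le m<M$, put $\theta=(1+B_m/z)M/(M-m)$. Then for all $i\ne j$,}
\begin{equation}\label{thm2}
\bar\rho_{ij}\le\E\rho_{ij}\le\theta\bar\rho_{ij},\qquad
\E\big|\rho_{ij}/\bar\rho_{ij}-1\big|\le\theta-1+\sqrt{B_m/z}.
\end{equation}

The first inequality is a convexity bound. Its analogue for pins is known in
Gaussian process regression \cite{ov}.

\medskip\noindent{\it Proof.} For a potential $V$ write $V_e=V_{i_e}-V_{j_e}$.
First let $V$ carry a unit current from $i$ to $j$ in the averaged structure.
Dirichlet's principle gives
\[
\rho_{ij}\ge Y:=2(V_i-V_j)-V^TLV-z^{-1}\sum_eV_e^2,\qquad
\E Y=\bar\rho_{ij}.
\]
By the maximum principle $|V_e|\le\bar\rho_{ij}$. Also
$M\E V_e^2/z\le\bar\rho_{ij}$. Hence
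${\rm Var}\,Y\le\bar\rho_{ij}^3/z\le\bar\rho_{ij}^2B_m/z$.

Next let $V$ solve $[L+(2M/\theta z)K]V=\delta_i-\delta_j$, so that
$V_i-V_j\le\theta\bar\rho_{ij}$. Let the bare springs carry the currents given
by $V$, and let the last $M-m$ crosslinks carry $I_e=V_e/(z+B_m)$. By the
equation for $V$, the defect in current conservation is the sum of the
centered versions of the independent vectors
$I_e(\delta_{i_e}-\delta_{j_e})$. Repair it by the electrical flow in the
network with the first $m$ crosslinks. As in Lemma 3 the cross term has mean
zero, and the repair has mean energy at most $B_m\sum_e\E I_e^2$. Thus
\[
\E\rho_{ij}\le V^TLV+(M-m)(z+B_m)\E I_e^2=V_i-V_j\le\theta\bar\rho_{ij}.
\]
The last bound in (\ref{thm2}) follows from
$|\rho_{ij}-\bar\rho_{ij}|\le(\rho_{ij}-Y)+|Y-\bar\rho_{ij}|$.
\hfill$\square$

\section{Discussion of results}

We now turn to the chain of Ref.~\cite{sv}, with unit springs and $\mu_i=1/N$.
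Throughout, $M\to\infty$ and $N/M\to\infty$, while $z$ may vary arbitrarily.
The mean strand length and the two crossover variables are
\begin{equation}
\xi=N/2M,\qquad \chi=z/\xi,\qquad \kappa=\sqrt{2MN/z}=2M/\sqrt\chi .
\end{equation}
We use the a priori bound
\begin{equation}\label{flory}
B_m\le64\big(N/m+\sqrt{zN/m}\big),
\end{equation}
which is derived from Lemma 3 alone in Sec.~\ref{est}. The ensemble of
Ref.~\cite{sv} excludes $i_e=j_e$. Such idle crosslinks form a vanishing
fraction of the total, so by monotonicity in $M$ the limits below hold for
that ensemble as well.

\subsection{Master curves of the scattering function}

Consider an infinite line with unit resistance per length and Poisson pins of
unit density. Let the pins have independent resistances $t$ with profile $u$.
The two half-lines at a point have independent resistances $X,X'$ to the
ground, and (\ref{map}) becomes
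\begin{equation}\label{line}
t'=\chi+r,\qquad r=XX'/(X+X').
\end{equation}
Let $r_\chi$ be the increasing limit in law of $r$ under iteration from $t=0$,
and put $g(\chi)=\E r_\chi$. The function $g$ is positive and nondecreasing.

As the point moves along the line, $X$ is a stationary process. It grows at
unit rate and drops by $X^2/(X+t)$ at a pin. Each iterate has
$\E X\le1+\E t<\infty$, so stationarity gives $\E[X^2/(X+t)]=1$. By the
Cauchy--Schwarz inequality, $(\E X)^2\le\E X+\E t$. Along the iteration
$\E t\le\chi+\E r$, and $\E r\le\E X/2$. Hence $\E X\le\sqrt\chi+3/2$.
Conversely, $t\ge\chi$ after the first step. For $\chi>0$ the trial potential
$e^{-|\sigma|/\sqrt\chi}$ at position $\sigma$ then gives
$\E(1/r_\chi)\le2/\sqrt\chi$. Long gaps between pins make $r_\chi$ unbounded,
so Jensen's inequality is strict, and
\begin{equation}\label{g}
\tfrac12\sqrt\chi<g(\chi)\le\tfrac12\sqrt\chi+\tfrac34 .
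\end{equation}

Stationarity of $\phi(s)=\E e^{-s/X}$ turns each step of (\ref{line}) into a
linear boundary value problem,
\begin{equation}\label{ode}
s\,\frac{d^2\phi}{ds^2}=u\phi,\qquad\phi(0)=1,\quad\phi(\infty)=0,\qquad
u_{\rm new}=P_\chi[1-\phi^2],
\end{equation}
with $P_0$ the identity. The iteration starts from $u=1$, and in the limit
$g(\chi)=\int_0^\infty\phi^2ds$.

\medskip\noindent{\bf Theorem 3.} {\it If $\chi\to\chi_0<\infty$, then
\begin{equation}\label{master}
S(x/\xi)\to\big(\E e^{-xr_{\chi_0}}\big)^2
\end{equation}
in probability, uniformly in $x\ge0$. If $\chi\to\infty$, then
$\sup_q|S(q)-\bar S(q)|\to0$ in probability.}

\medskip\noindent{\it Proof.} Let $\chi\to\chi_0$, and measure resistances in
units of $\xi$. Suppose the law of the pin resistances converges. The pins
within distance $\Lambda\xi$ of a random monomer then converge to Poisson pins
on $[-\Lambda,\Lambda]$. The rest of the chain adds between $0$ and
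$2/\Lambda$ to the conductance to the ground. (Take the minimum of the optimal
potential on the interval and a tent function as trial potential.) Hence one
step of (\ref{map}) converges in law to one step of (\ref{line}). The same
continuity shows that $\chi_0+r_{\chi_0}$ is a fixed point of (\ref{line}).
Call its profile $u_\infty$.

Since $u_*$ lies below every iterate, $\limsup u_*\le u_\infty$. Moreover
$F[u_\infty]\to u_\infty$. This convergence is uniform, because the functions
are monotone and $u_\infty$ rises continuously from $0$ to $1$. Lemma 1(b)
gives $u_\infty\le u_*+o(1)$. Thus $r_*/\xi\to r_{\chi_0}$ in law. At
$q=x/\xi$ the product $qz=x\chi$ is bounded, so Theorem 1 gives (\ref{master})
for each $x$. Uniformity in $x$ follows again from monotonicity.

Let $\chi\to\infty$, and choose $m=\lceil M\chi^{-1/3}\rceil$. Then $m/M\to0$,
and $B_m/z\to0$ by (\ref{flory}). Theorem 2 gives
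\begin{equation}\label{avg}
\max_{i\ne j}\E|\rho_{ij}/\bar\rho_{ij}-1|\to0 .
\end{equation}
By (\ref{e1}), $|e^{-q\rho}-e^{-q\bar\rho}|\le|\rho/\bar\rho-1|$ for all $q$.
\hfill$\square$

\medskip
The case $\chi_0=0$ proves the master curve observed in Ref.~\cite{sv}. The
averaged chain is elementary (compare Ref.~\cite{sh}). With
$2\sinh(\gamma/2)=\kappa/N$ one has
$\bar\rho_{ij}=\Gamma_{ii}+\Gamma_{jj}-2\Gamma_{ij}$, where
\begin{equation}
\Gamma_{ij}=\frac{\cosh[\gamma(i-\frac12)]\,\cosh[\gamma(N-j+\frac12)]}
{\sinh\gamma\,\sinh\gamma N}\qquad(1\le i\le j\le N).
\end{equation}
For $\kappa\to0$ this gives the Debye function. When both $\chi$ and $\kappa$
tend to infinity, $\bar\rho_{ij}\simeq N/\kappa$ for all but a vanishing
fraction of pairs, and $S$ becomes the Gaussian $\exp(-k^2\Rg^2/d)$. By
Jensen's inequality, each curve (\ref{master}) lies strictly above the
Gaussian $e^{-2xg(\chi_0)}$ of the same radius for $x>0$. Rescaling by $\Rg$
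therefore does not collapse all crosslink strengths onto one curve.

\subsection{From the collapsed to the free chain}

\noindent{\bf Theorem 4.} {\it Uniformly in $z\ge0$,
\begin{equation}\label{rg}
\frac{\Rg^2}{a^2}\simeq\frac{N}{2M}\;g(\chi)\,
\Big(\coth\kappa-\frac1\kappa\Big),
\end{equation}
in the sense that $\E|{\rm left\ side}/{\rm right\ side}-1|\to0$.}

\medskip\noindent{\it Proof.} It suffices to treat sequences along which
$\chi$ has a limit in $[0,\infty]$.

Let $\chi\to\infty$. By (\ref{avg}), $\Rg^2/\bar R_{\rm g}^2\to1$ in mean. In
Rouse modes,
\begin{equation}\label{rouse}
\frac{\bar R_{\rm g}^2}{a^2}
=\frac1N\sum_{p=1}^{N-1}\frac1{4\sin^2(\pi p/2N)+\kappa^2/N^2}
=\sum_{p\ge1}\frac{N}{\pi^2p^2+\kappa^2}+O(1),
\end{equation}
because $1/(4\sin^2\frac y2)-1/y^2$ is bounded on $(0,\pi]$. The last sum
equals $\frac12\xi\sqrt\chi\,(\coth\kappa-1/\kappa)$ and tends to infinity.
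Now use (\ref{g}).

Let $\chi\to\chi_0<\infty$, so that $\kappa\to\infty$. By (\ref{master}), the
distribution of $\rho_{ij}/\xi$ over pairs converges in probability to that of
a sum of two independent copies of $r_{\chi_0}$. Truncating shows that
$\Rg^2/(a^2\xi)\ge g(\chi_0)-o(1)$ in probability. In Sec.~\ref{est} we show
\begin{equation}\label{ui}
\limsup\E\Rg^2/(a^2\xi)\le g(\chi_0).
\end{equation}
The two bounds imply convergence in mean to $g(\chi_0)$. This holds for every
sequence with $\chi\to\chi_0$, so a diagonal argument shows that $g$ is
continuous. Hence $g(\chi_0)$ may be replaced by $g(\chi)$. \hfill$\square$

\medskip
The three regimes (\ref{old}) are limiting cases of (\ref{rg}):
\begin{equation}
\frac{\Rg^2}{a^2}\simeq
\begin{cases}
\frac12g(0)\,N/M, & z\ll N/M,\\
(zN/8M)^{1/2}, & N/M\ll z\ll MN,\\
N/6, & z\gg MN.
\end{cases}
\end{equation}
The fitted value $0.26$ is thus an estimate of $g(0)/2$, which is fixed by
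(\ref{ode}) and is not evaluated numerically here. The intermediate amplitude
is $1/\sqrt8=0.3535\ldots$ rather than $0.34$. The first crossover is
described by $g$ and the second by the Langevin function.

Equations (\ref{g}) and (\ref{rouse}) also settle when the connectivity matrix
may be replaced by its mean, which is the starting point of Ref.~\cite{sh}.
This replacement gives the correct asymptotic size if and only if
$zM/N\to\infty$. For sparse crosslinks as stiff as the backbone it gives the
wrong exponent.

\subsection{Bounds of Flory type}\label{est}

It remains to prove (\ref{flory}) and (\ref{ui}). Attach $m$ random pins of
resistance $\tau$ to the bare chain. From a given monomer, send a current
$1/l$ to each of the $l$ nearest pins. The farthest of these lies at mean
distance at most $lN/m$, so $\E G_{ii}\le lN/m+\tau/l$. The two terms compete
as in a Flory estimate, but here they form an upper bound. Choose
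$l=\lfloor\sqrt{\tau m/N}\rfloor+1$. Then
$\E\rho_{ij}\le2N/m+4\sqrt{\tau N/m}$. If $l>m$, this bound holds anyway,
since $\rho_{ij}\le N$.

Now set aside $m$ of the $M$ crosslinks, and let primes refer to the network
formed by the others. Lemma 3 with $\pi=\mu$ gives
\begin{equation}\label{cond}
\E[\rho_{ij}\,|\,\text{other crosslinks}]\le
Q:=2N/m+4\sqrt{(z+R_{\rm g}'^2/a^2)N/m}.
\end{equation}

To prove (\ref{flory}), put $b_M=N/M+\sqrt{zN/M}$ and use induction on $M$,
starting from $B_1\le N$. For $M\ge2$ take $m=\lceil M/2\rceil$. Then
$\E R_{\rm g}'^2/a^2\le B_{M-m}/2\le96\,b_M$. By (\ref{cond}) and Jensen's
inequality, $B_M\le(6+4\sqrt{192})\,b_M\le64\,b_M$.

To prove (\ref{ui}), take $m=\lceil\epsilon M\rceil$ with $0<\epsilon<1/2$
fixed. Since $\chi$ is bounded, (\ref{flory}) gives $\E Q^2=O(\xi^2)$ and
${\rm Prob}(\rho'_{ij}>\Lambda\xi)=O(1/\Lambda)$. For random $i,j$, the
inequality $\rho_{ij}\le\rho'_{ij}$ and (\ref{cond}) yield
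\[
\E\rho_{ij}\le\E\min(\rho'_{ij},\Lambda\xi)
+\big[{\rm Prob}(\rho'_{ij}>\Lambda\xi)\,\E Q^2\big]^{1/2}.
\]
Apply Theorem 3 to the primed network. Since $g$ is nondecreasing,
\[
\limsup\E\rho_{ij}/\xi\le2g(\chi_0)/(1-\epsilon)+O(\Lambda^{-1/2}).
\]
Letting $\Lambda\to\infty$ and then $\epsilon\to0$ gives (\ref{ui}).

\end{document}
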